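\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{indentfirst}
\usepackage[textheight=220mm,textwidth=150mm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\H{{\rm H}}
\def\O{{\cal O}}
\def\Br{{\rm Br}}
\def\cris{{\rm cris}}
\def\Ker{{\rm Ker}}
\def\Coker{{\rm Coker}}
\def\bU{{\bf U}}
\def\bW{{\bf W}}
\def\si{\sigma}

\title{A short proof of the exponent bound for Brauer groups of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over an algebraically closed field of
characteristic $p$. Grammatica, Skorobogatov and Yang proved for odd $p$ that the unipotent
part $\bU_A$ of the Brauer group of $A$ is annihilated by $p^{g-1}$. We deduce this from the
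slope decomposition and Lang's lemma, by one argument for all primes and all Newton polygons.
We also give short proofs that the bound is sharp and of the formula for $\dim(\bU_A)$.
A refinement shows that $p^{g-2}\bU_A=0$ if $g\geqslant 2$ and $A$ is not supersingular.
\end{abstract}

\tableofcontents

\section*{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$ and an abelian variety $A$
over $k$ of dimension $g\geqslant 1$. The group $\Br(A)[p^\infty]$ is the direct sum of a
divisible group and of $\H^3(A,\Z_p(1))[p^\infty]$, see Petrov's appendix
\cite[Thm.~A.1]{Sk}. The second summand is the group of $k$-points of a connected unipotent
quasi-algebraic group $\bU_A$. Which power of $p$ is needed to annihilate it?

Grammatica, Skorobogatov and Yang showed that $p^{g-1}\bU_A=0$ when $p\neq 2$, and that this
cannot be improved \cite[Thm.~3.8, Prop.~3.12]{GSY}. Their proof has two unrelated halves.
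If $A$ is not supersingular, they express $\bU_A[p^n]$ through homomorphisms of truncated
Dieudonn\'e modules. They then apply results of Gabber--Vasiu \cite{GV} and the bound of
Lau--Nicole--Vasiu \cite[Cor.~9.2]{LNV} from their work on Traverso's truncation conjecture.
If $A$ is supersingular, they use Li's superspecial envelope \cite{Li} and follow $\bU_A$
along a chain of isogenies, with a separate argument for the last one.

The supersingular case has since been revisited. Zhang \cite[Thm.~F]{Zh} obtained finer bounds
in terms of the $a$-number, for all $p$, using dominoes, the elementary divisors of powers of
Frobenius, and again Li's envelope. Yang \cite{Y2} found the isogeny class of $\bU_A$ for all
supersingular $A$ of $a$-number $1$, and listed the isogeny classes that occur for $g=4,5$.

The aim of this note is to prove the bound directly, without any of these results.
Here is what we do; the prime $p$ is arbitrary throughout.

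\begin{itemize}
\item We prove that $p^{g-1}\bU_A=0$ (Theorem \ref{main}). The proof occupies
\S\ref{est} and \S\ref{bound}. It rests on the remark that for any $x\in\H^1_\cris(A/W)$
the $2g+1$ vectors $x,Fx,\ldots,F^{2g}x$ are linearly dependent. Any such relation bounds
the denominators of the slope components of $x$ and of their iterates under Frobenius.
The bound $g/2$ obtained in this way comes from the inequality $mn/(m+n)\leqslant(m+n)/4$.

\item We compute $\dim(\bU_A)$ as a difference of two indices of lattices
(Theorem \ref{dim}). The formula was obtained in \cite{Y1} from work of Crew and Ekedahl,
and reproved in \cite[Thm.~3.1]{GSY}. We also check that the exponent $g-1$ is attained
(Proposition \ref{sharp}).

\item By choosing the relation more carefully, we show that $p^{2\nu(g)-1}\bU_A=0$ if $A$
is not ordinary, where $\nu$ is the Newton polygon of $A$ (Theorem \ref{fine}). This gives
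a positive answer to \cite[Question 5.2]{GSY}.
\end{itemize}

We do not revisit the results of \cite{GSY} on threefolds and on Ekedahl--Oort types.

Several ideas are borrowed. The modules $L_\pm$ of Lemma \ref{half} are a variant of Vasiu's
level module \cite{Vas}. Proposition \ref{key} is in the spirit of Katz's slope estimates
\cite[\S\S1.4--1.5]{Katz}. Twisted polynomials annihilating a generator, and valuations
weighted by a slope, are used in \cite{LNV} for modules of $a$-number $1$. The sequence $(G_n)$
of \S\ref{est} is the Green function familiar from the theory of linear difference equations.
What is added here is Lemma \ref{gauss}, which applies to every vector of every Dieudonn\'e
module, together with the choice of basis in Lemma \ref{basis}.

\section{Preliminaries}

\subsection{Notation}

Let $W=W(k)$ and $K=W[1/p]$, with Frobenius $\si$ and valuation $v$, where $v(p)=1$.
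Put $M=\H^1_\cris(A/W)$. This is a free $W$-module of rank $2g$ with a $\si$-linear operator $F$
and a $\si^{-1}$-linear operator $V$ such that $FV=VF=p$. The kernel of $F$ on $M/pM$ is
$VM/pM$ and has dimension $g$. We write
$$L=\H^2_\cris(A/W)=\wedge^2M,\qquad \phi=F/p\colon L[1/p]\to L[1/p],\qquad
L^1=L\cap\phi^{-1}L.$$
Thus $\phi^n(x\wedge y)=p^{-n}F^nx\wedge F^ny$ for $n\in\Z$. For $x\in M[1/p]$ let $v(x)$ be
the largest integer $m$ such that $x\in p^mM$, with $v(0)=\infty$. Define $v$ on $L[1/p]$ in the
same way using $L$. Then $v(x\wedge y)\geqslant v(x)+v(y)$.

We use two classical facts.

\medskip

\noindent{\bf Slope decomposition} (Dieudonn\'e--Manin, see \cite[Ch.~IV]{Dem}).
The space $M[1/p]$ is a finite direct sum of $F$-stable subspaces indexed by rational numbers
$\lambda$, the slopes. If $x$ is in the summand of slope $\lambda$, then $v(F^nx)-n\lambda$ is
bounded below for $n\in\Z$. The same is true for $L[1/p]$.

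We write $x=\sum x_\lambda$ for the components of $x$. For a real number $\mu$ we put
$x_{\geqslant\mu}=\sum_{\lambda\geqslant\mu}x_\lambda$ and $x_{<\mu}=x-x_{\geqslant\mu}$.

\medskip

\noindent{\bf Lang's lemma} (cf.~\cite[Lemme II.5.3]{Ill}). If $\psi$ is a $\si^r$-linear
endomorphism of a free $W$-module of finite rank, where $r\neq 0$, then $\psi-1$ is surjective.

(It suffices to see this modulo $p$. There $\psi$ is the direct sum of a nilpotent map and a map
that fixes a basis, and the equation $t^{p^r}-t=a$ is soluble in $k$.)

\subsection{The group $\bU_A$}

Finitely generated $W$-modules are pro-algebraic groups in the sense of Serre \cite{Serre},
and semilinear maps are morphisms. A module of finite length $\ell$ is a connected unipotent
quasi-algebraic group of dimension $\ell$; the group given by $W/p^n$ is denoted by $\bW_n$.
Exactness can be tested on $k$-points. As in \cite[Def.~1.8]{GSY}, we define
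$$\bU_A=\Coker[\phi-1\colon L^1\to L].$$

We recall from \cite{Gr,GSY} how this is related to the Brauer group, although the proofs below
use only the definition. Let ${\cal N}$ be the kernel of $W\Omega^\bullet_A\to\O_A$.
By \cite[Prop.~8.4]{BMS} there is an exact sequence
$$\H^2(A,{\cal N})\xrightarrow{F/p-1}\H^2_\cris(A/W)\to\H^3(A,\Z_p(1))\to\H^3(A,{\cal N}).$$
The map $\H^i_\cris(A/W)\to\H^i(A,\O_A)$ is the surjection $\wedge^iM\to\wedge^i(M/VM)$, so
$\H^i(A,{\cal N})$ is its kernel. This kernel is torsion-free. For $i=2$ it equals $L^1$, since
$F\colon M/VM\to M/pM$ is injective. Hence $\bU_A(k)$ is a subgroup of $\H^3(A,\Z_p(1))$ with
torsion-free quotient. By Theorem \ref{main} it is the torsion subgroup.

\begin{lem}\label{half}
Let $L_+$ (respectively, $L_-$) be the $W$-module of those $z$ for which $\phi^nz\in L$ for all
$n\geqslant 0$ (respectively, for all $n\leqslant 0$). Then $L_++L_-\subset(\phi-1)L^1$.
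\end{lem}
{\em Proof.} Lang's lemma for $\phi$ on $L_+$ and for $\phi^{-1}$ on $L_-$ gives
$L_+=(\phi-1)L_+$ and $L_-=(\phi-1)\phi^{-1}L_-$. Both $L_+$ and $\phi^{-1}L_-$ lie in $L^1$.
\hfill$\Box$

\section{Estimates in Dieudonn\'e modules}\label{est}

\subsection{Denominators of slope components}

For a non-zero $x\in M$ and an irrational real number $\mu$ define
$$G_n=\begin{cases}F^nx_{\geqslant\mu}&\text{if }n\geqslant 0,\\
-F^nx_{<\mu}&\text{if }n<0,\end{cases}
\qquad\qquad c_\mu(x)=\max_{n\in\Z}\big(n\mu-v(G_n)\big).$$
Since $\mu$ is not a slope, $n\mu-v(G_n)$ tends to $-\infty$ as $|n|\to\infty$. As $G_0$ and
$G_{-1}$ are not both zero, the maximum exists and is finite. Let $c(x)$ be the supremum of
$c_\mu(x)$ over all irrational $\mu$.

\begin{lem}\label{gauss}
Suppose that $\sum_{i=0}^ha_iF^ix=0$, where the $a_i\in K$ are not all zero. Put
$b=\min_i(v(a_i)+i\mu)$. There is an integer $j$, $1\leqslant j\leqslant h$, such that the vector
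\begin{equation}\label{s}
s=\sum_{i\geqslant j}\si^{-j}(a_i)F^{i-j}x=-\sum_{i<j}\si^{-j}(a_i)F^{i-j}x
\end{equation}
satisfies $v(s)=b-j\mu-c_\mu(x)$.
\end{lem}
{\em Proof.} As $\mu$ is irrational, the minimum $b$ is attained at a unique index $i_0$.
Choose $j\in\Z$ so that the maximum $c_\mu(x)$ is attained at $n=i_0-j$, and put
$$s=\sum_{i=0}^h\si^{-j}(a_i)G_{i-j}.$$
The valuation of the $i$-th term is
$$\big(v(a_i)+i\mu\big)-j\mu-\big((i-j)\mu-v(G_{i-j})\big)\geqslant b-j\mu-c_\mu(x),$$
with equality exactly when $i=i_0$. This gives the value of $v(s)$.

The slope decomposition is $F$-stable, so $x_{<\mu}$ satisfies the same relation as $x$.
Applying $F^{-j}$ we get $\sum_i\si^{-j}(a_i)F^{i-j}x_{<\mu}=0$. Adding this to $s$ gives the first
equality in (\ref{s}). The second one is $F^{-j}$ applied to the relation for $x$.
Since $s\neq 0$, neither sum in (\ref{s}) is empty, so $1\leqslant j\leqslant h$. \hfill$\Box$

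\begin{prop}\label{key}
We have $c(x)\leqslant g/2$. If $F^gx\in pM$ or $V^gx\in pM$, then $c(x)<g/2$.
\end{prop}
{\em Proof.} Since $M$ has rank $2g$, we can apply Lemma \ref{gauss} with $h=2g$. Each sum in
(\ref{s}) has a term of valuation at most $v(s)$. Let these terms have indices $i=j+m$ and
$i=j-n$, so that $m\geqslant 0$, $n\geqslant 1$ and $m+n\leqslant 2g$.
From $v(a_i)\geqslant b-i\mu$ and $F^{-n}=p^{-n}V^n$ we obtain
$$c_\mu(x)\leqslant m\mu-v(F^mx),\qquad c_\mu(x)\leqslant n(1-\mu)-v(V^nx).$$
Multiplying the first inequality by $n$, the second by $m$, and adding, we eliminate $\mu$:
$$c_\mu(x)\leqslant\frac{mn-n\,v(F^mx)-m\,v(V^nx)}{m+n}\leqslant\frac{mn}{m+n}
\leqslant\frac{m+n}{4}\leqslant\frac g2.$$
The first fraction takes only finitely many values as $\mu$ varies. It can equal $g/2$ only if
$m=n=g$ and $v(F^gx)=v(V^gx)=0$. \hfill$\Box$

\subsection{Passing to the exterior square}

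\begin{prop}\label{wedge}
Let $r\geqslant 1$ be an integer. Suppose that $M$ has a basis in which any two distinct vectors
$x,y$ satisfy $c(x)+c(y)<r$. Then $p^{r-1}\bU_A=0$.
\end{prop}
{\em Proof.} For irrational $\mu$ the definition of $c(x)$ gives
\begin{equation}\label{one}
v(F^nx_{\geqslant\mu})\geqslant n\mu-c(x)\ \ (n\geqslant 0),\qquad
v(F^nx_{<\mu})\geqslant n\mu-c(x)\ \ (n<0).
\end{equation}
Approaching $\mu$ from below, we see that (\ref{one}) holds for all real $\mu$.
If $\mu$ is slightly larger than $\lambda$, then
$y_\lambda=y_{\geqslant\lambda}-y_{\geqslant\mu}=y_{<\mu}-y_{<\lambda}$. Applying (\ref{one}) to $y$
and letting $\mu$ tend to $\lambda$, we get
\begin{equation}\label{two}
v(F^ny_\lambda)\geqslant n\lambda-c(y)\ \ (n\in\Z).
\end{equation}
Now write $x\wedge y=z_++z_-$, where
$$z_+=\sum_\lambda x_{\geqslant 1-\lambda}\wedge y_\lambda,\qquad
z_-=\sum_\lambda x_{<1-\lambda}\wedge y_\lambda.$$
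Since $-n+n(1-\lambda)+n\lambda=0$, inequalities (\ref{one}) and (\ref{two}) show that
$v(\phi^nz_+)$ for $n\geqslant 0$ and $v(\phi^nz_-)$ for $n<0$ are at least $-c(x)-c(y)>-r$.
As $v$ takes integer values, they are at least $1-r$. The same then holds for $v(z_-)$, because
$z_-=x\wedge y-z_+$. Hence $p^{r-1}z_\pm\in L_\pm$.

The vectors $x\wedge y$ generate the $W$-module $L$, so $p^{r-1}L\subset L_++L_-$.
We conclude by Lemma \ref{half}. \hfill$\Box$

\section{Abelian varieties}

\subsection{The upper bound}\label{bound}

\begin{theo}\label{main}
For every prime $p$ and every abelian variety $A$ of dimension $g\geqslant 1$ over $k$ we have
$p^{g-1}\bU_A=0$.
\end{theo}

The inequality $c(x)\leqslant g/2$ already gives $p^g\bU_A=0$. The remaining factor $p$ is saved
by choosing the basis well.

\begin{lem}\label{basis}
There is a basis of $M$ all of whose vectors $x$, with at most one exception, satisfy
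$F^gx\in pM$ or $Vx\in pM$.
\end{lem}
{\em Proof.} It is enough to find such a basis of $M/pM$. Consider the chain
$$\Ker(F)\subset\Ker(F^2)\subset\ldots\subset\Ker(F^g)\subset M/pM,$$
whose first term has dimension $g$. If the $g$ kernels are distinct, then $\Ker(F^g)$ has
codimension at most $1$. Otherwise the chain of kernels has become stationary, so
$M/pM=\Ker(F^g)\oplus{\rm Im}(F^g)$, and $V$ kills the second summand. \hfill$\Box$

\medskip

\noindent{\em Proof of Theorem} \ref{main}. Take the basis of Lemma \ref{basis}.
By Proposition \ref{key} all its vectors have $c(x)\leqslant g/2$, with equality for at most one
of them. Thus Proposition \ref{wedge} applies with $r=g$. \hfill$\Box$

\medskip

In particular, $\bU_A$ is a quotient of $L/p^{g-1}L$, so it is a connected unipotent
quasi-algebraic group.

\subsection{The dimension formula}

The next proof is a variant of the index computation in \cite[Prop.~2.6]{GSY}. We compare $L$
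with a sublattice that need not be an exterior square, which removes the need to work out the
isoclinic cases.

\begin{theo}\label{dim}
If $m_\lambda$ denotes the multiplicity of the slope $\lambda$ of $F$ on $L$, then
$$\dim(\bU_A)=\frac{g(g-1)}{2}-\sum_{\lambda<1}(1-\lambda)m_\lambda.$$
\end{theo}
{\em Proof.} Write $L[1/p]=N_+\oplus N_-$, where $F$ has slopes $\geqslant 1$ on $N_+$ and
slopes $<1$ on $N_-$. Then $\Lambda_\pm=L_\pm\cap N_\pm$ is a lattice in $N_\pm$ stable under
$\phi^{\pm1}$. Put
$$\Lambda=\Lambda_+\oplus\Lambda_-\subset L,\qquad
\Lambda^1=\Lambda_+\oplus\phi^{-1}\Lambda_-\subset L^1.$$
By Lang's lemma $(\phi-1)\Lambda^1=\Lambda$. Moreover, every vector of $L$ fixed by $\phi$ lies
in $\Lambda_+$. We therefore have an exact sequence
$$0\to L^1/\Lambda^1\xrightarrow{\phi-1}L/\Lambda\to\bU_A\to 0.$$
Writing $\ell$ for the length, we deduce that
$$\dim(\bU_A)=\ell(L/\Lambda)-\ell(L^1/\Lambda^1)=\ell(L/L^1)-\ell(\Lambda_-/\phi^{-1}\Lambda_-).$$
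Here $\ell(L/L^1)$ is the rank of $F$ on $\wedge^2(M/pM)$, which is $g(g-1)/2$. The last length
is the valuation of the determinant of $\phi^{-1}$ on $N_-$, that is, the sum of its slopes
$1-\lambda$ counted with multiplicities. \hfill$\Box$

\subsection{Sharpness of the bound}

We use the same example as \cite[Prop.~3.12]{GSY}, which comes from \cite[Example 3.3]{NV}.
In \cite{GSY} the group is found up to isogeny for $p\neq 2$; the isomorphism below is obtained by
means of dominoes in \cite[Thm.~E]{Zh}.

\begin{prop}\label{sharp}
For every $g\geqslant 1$ there is a supersingular abelian variety $A$ of dimension $g$ over $k$
with $\bU_A\cong\bW_1\times\ldots\times\bW_{g-1}$.
\end{prop}
{\em Proof.} Consider the Dieudonn\'e module with basis $e_i$, $i\in\Z/2g$, and
$Fe_i=p^{\epsilon_i}e_{i+1}$, where $\epsilon_i=0$ for $0\leqslant i<g$ and $\epsilon_i=1$ for
$-g\leqslant i<0$. It is isoclinic of slope $1/2$, so it embeds with finite colength into the
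Dieudonn\'e module of $E^g$, where $E$ is a supersingular elliptic curve. Hence it is the module
$M$ of a quotient $A$ of $E^g$ by a finite subgroup scheme.

For $1\leqslant t\leqslant g$ let $L(t)$ be the span of the vectors $w_i=e_i\wedge e_{i+t}$.
Then $L=\bigoplus L(t)$ and
$$\phi(w_i)=p^{\epsilon_i+\epsilon_{i+t}-1}w_{i+1}.$$
Thus $\bU_A$ is the product of the corresponding cokernels for the $L(t)$. We have
$\phi L(g)=L(g)$, so this summand contributes nothing, by Lemma \ref{half}.

Let $t<g$ and $u=w_0$. The exponent $\epsilon_i+\epsilon_{i+t}-1$ is $-1$ for $0\leqslant i<g-t$,
it is $1$ for $-g\leqslant i<-t$, and it is $0$ for the other classes modulo $2g$. Hence
$w_i=p^{h_i}\phi^iu$ for $|i|\leqslant g$, where $h_i$ is non-decreasing as $i$ moves away from $0$
in either direction, $h_0=0$ and $h_{\pm g}=g-t$. In particular, $\phi^gu=\phi^{-g}u$.

Every element of $L(t)$ is uniquely a sum of terms $\phi^i(a_iu)$, for $-g\leqslant i<g$, with
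$a_i\in p^{h_i}W$. The cokernel is obtained by imposing the relations
$$\phi^i(au)\sim\phi^{i+1}(au),\qquad a\in p^{\max(h_i,h_{i+1})}W,\quad -g\leqslant i<g.$$
By the monotonicity of $h_i$, the relations with $i<g-1$ amount to identifying each
$\phi^i(a_iu)$ with $a_iu$. They leave the group $Wu$. As
$\phi^g(au)=\phi^{-g}(\si^{2g}(a)u)$, the relation with $i=g-1$ becomes
$au\sim\si^{2g}(a)u$ for $a\in p^{g-t}W$. By Lang's lemma the cokernel is
$W/p^{g-t}=\bW_{g-t}$. \hfill$\Box$

\section{Newton polygons and the $p$-exponent}

This section is not needed for Theorem \ref{main}. Let
$$\delta=\sum\min(\lambda,1-\lambda),$$
where $\lambda$ runs over the $2g$ slopes of $M$, with multiplicities. This is an integer, since the
multiplicity of a slope is divisible by its denominator. The slopes are symmetric under
$\lambda\mapsto 1-\lambda$, so $\delta=2\nu(g)$, where $\nu$ is the Newton polygon. We have
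$0\leqslant\delta\leqslant g$, with $\delta=0$ exactly when $A$ is ordinary and $\delta=g$ exactly
when $A$ is supersingular. The bound of \cite{LNV}, as used in \cite{GSY}, gives
$p^\delta\bU_A=0$ for odd $p$.

\begin{theo}\label{fine}
If $A$ is ordinary, then $\bU_A=0$. Otherwise $p^{\delta-1}\bU_A=0$. In particular,
$p^{g-2}\bU_A=0$ if $g\geqslant 2$ and $A$ is not supersingular.
\end{theo}

We need one more classical fact: the slopes of a cyclic isocrystal are given by the Newton polygon
of its defining polynomial \cite[Ch.~IV, \S5]{Dem}, see also \cite[Lemma 5.8]{LNV}. Precisely, let
$\sum_{i=0}^ha_iF^ix=0$, with $a_h=1$, be the relation of least degree satisfied by $x\neq 0$, and
let $\lambda_1,\ldots,\lambda_h$ be the slopes of the isocrystal spanned by the $F^ix$. Then
\begin{equation}\label{np}
\min_i\big(v(a_i)+i\mu\big)=\sum_{l=1}^h\min(\lambda_l,\mu)\quad\text{for all real }\mu.
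\end{equation}

\noindent{\em Proof of Theorem} \ref{fine}. By Fitting's lemma $M=M_0\oplus M'\oplus M_1$, where
$F$ is bijective on $M_0$, $V$ is bijective on $M_1$, and the slopes of $M'$ lie strictly between
$0$ and $1$. The definition of $c_\mu(x)$ shows that $c_\mu(x)\leqslant 0$ if $x\in M_0$ or
$x\in M_1$, and also for any $x\in M$ if $\mu\notin[0,1]$. If $A$ is ordinary, then $M'=0$ and
Proposition \ref{wedge} applies with $r=1$.

Now let $\delta>0$ and let $2g'$ be the rank of $M'$. The slopes of $M'$ add up to $g'$, so the
kernel of $F$ on $M'/pM'$ has dimension $g'$. As $F$ is nilpotent on this space, the proof of
Lemma \ref{basis} gives a basis of $M'$ all of whose vectors but at most one satisfy
$F^{g'}x\in pM$. By Proposition \ref{wedge} with $r=\delta$, it remains to prove the following
for non-zero $x\in M'$:
$$c(x)\leqslant\delta/2,\ \text{ and the inequality is strict if }F^{g'}x\in pM.$$

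Take the relation of least degree for $x$ and put $d=\sum\lambda_l\in\Z$. Formula (\ref{np}) with
$\mu=1$ gives $v(a_i)\geqslant d-i$. With $\mu>0$ small it gives $v(a_i)>0$ for $i<h$.
Apply Lemma \ref{gauss} to this relation and an irrational $\mu\in(0,1)$. The two expressions in
(\ref{s}) show that
$$s\in F^{h-j}x+pM,\qquad v(s)\geqslant d-j.$$
Hence $v(s)+(j-d)\mu$ is at least $\mu$ if $j>d$, at least $1-\mu$ if $j<d$, and at least $0$ if
$j=d$. In the last case it is at least $1$ if $F^{h-d}x\in pM$. By Lemma \ref{gauss} and
(\ref{np}) we get
\begin{equation}\label{kappa}
c_\mu(x)\leqslant b-d\mu=\sum_{l=1}^h\kappa(\lambda_l,\mu),\qquad\text{where }\
\kappa(\lambda,\mu)=\min(\lambda,\mu)-\lambda\mu,
\end{equation}
and $\min(\mu,1-\mu)$ can be subtracted from this bound if $F^{h-d}x\in pM$.

Let $f(\mu)$ be the sum of $\kappa(\lambda,\mu)$ over all $2g'$ slopes $\lambda$ of $M'$.
Each term is positive for $0<\mu<1$ and vanishes for $\mu=0,1$. We have
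$$\kappa(\lambda,\mu)+\kappa(1-\lambda,\mu)=\min(\lambda,\mu)+\min(1-\lambda,\mu)-\mu
\leqslant\min(\lambda,1-\lambda),$$
so $f(\mu)\leqslant\delta/2$ by the symmetry of the slopes. The $\lambda_l$ are among the slopes of
$M'$, with multiplicities, so (\ref{kappa}) gives $c_\mu(x)\leqslant f(\mu)$. Thus
$c(x)\leqslant\delta/2$.

Finally, suppose that $F^{g'}x\in pM$. If $h<2g'$, then some term of $f(\mu)$ is missing from
(\ref{kappa}). If $h=2g'$, then $h-d=g'$ and we can subtract $\min(\mu,1-\mu)$. In both cases
$c_\mu(x)$ is bounded by a continuous function of $\mu\in[0,1]$ which vanishes at the endpoints and
is less than $f(\mu)$ elsewhere. The maximum of this function is less than $\delta/2$.
\hfill$\Box$

\section{An open question}

We have shown that Theorem \ref{fine} is sharp only for the supersingular Newton polygon.

\begin{ques}
Is the $p$-exponent of $\bU_A$ equal to $\delta-1$ for every abelian variety $A$ of
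$a$-number $1$?
\end{ques}

For supersingular $A$ this is true by \cite[Thm.~F]{Zh} and \cite[Thm.~1.1]{Y2}. It also holds for
every entry of the table of numerical computations in \cite[Appendix A]{GSY}.

\end{document}
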